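\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\Delta}
\newcommand{\ord}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Smallest twisted Alexander vanishing groups of knots}
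\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishikawa, Morifuji and Suzuki asked which integers are twisted Alexander vanishing orders of knots. We answer this question by characterizing the finite groups that occur as a smallest twisted Alexander vanishing group of a knot. The resulting set of integers has natural density $1/2$, and we list its members up to $200$. We also give a new obstruction to vanishing for $2$-bridge knots.
\end{abstract}

\maketitle

\section{Introduction}

Twisted Alexander polynomials, which go back to Lin \cite{Lin} and Wada \cite{Wada}, are invariants of a knot $K\subset S^3$ together with a linear representation of the knot group $G(K)$. Unlike the classical Alexander polynomial, they can be zero. By a theorem of Friedl and Vidussi \cite{FV}, $K$ is non-fibered exactly when $\D_K^{\rho\circ f}(t)=0$ for some epimorphism $f$ from $G(K)$ onto a finite group $G$, where $\rho$ is the regular representation of $G$.

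Following Ishikawa, Morifuji and Suzuki \cite{IMS1}, such a group $G$ is called a \textit{twisted Alexander vanishing (TAV) group of $K$}. The least order of a TAV group of $K$ is the \textit{TAV order} $\ord(K)$, and the groups attaining it are the \textit{smallest TAV groups} of $K$. This defines a function $\ord|_{\mathcal N}\colon\mathcal N\to\N$ on the set of non-fibered knots. Let $\V(G)$ be the set of knots having $G$ as a TAV group. If it is nonempty, $G$ is simply called a \textit{TAV group}.

We write $G'$ and $Z(G)$ for the commutator subgroup and the center of $G$, and we count the trivial group as a $p$-group. A finite group is the normal closure of one element if and only if its abelianization is cyclic \cite{Kutzko}. The known description of TAV groups can therefore be stated as follows.

\begin{theorem}[{\cite[Theorem~1.5]{IMS1}}]\label{thm:TAV}
The TAV groups are exactly the finite groups $G$ for which $G/G'$ is cyclic and $G'$ is not a $p$-group for any prime $p$.
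\end{theorem}

We are concerned with three finer questions:
\begin{itemize}
\item[(A)] Which groups are smallest TAV groups, and which of them can occur together for one knot?
\item[(B)] Which integers belong to $\mathrm{Im}\,\ord|_{\mathcal N}$?
\item[(C)] For which sets of irreducible representations of a finite group can the twisted Alexander polynomials of a knot vanish?
\end{itemize}

Question (B) is \cite[Problem~5.4]{IMS1}, and it is raised again in \cite{IMS2} and \cite[Section~5]{IMS4}. To our knowledge, the strongest general result on (A) and (B) so far is the following one, which also appears in \cite{IMS3}.

\begin{theorem}[{\cite[Theorems~1.6 and 1.8]{IMS2}}]\label{thm:old}
A TAV group whose order is a product of three primes is a smallest TAV group of some knot. A smallest TAV group of one knot is a smallest TAV group of infinitely many hyperbolic knots.
\end{theorem}

In addition, the values $24,60,84,96,120,168$ have been realized with the help of a computer, and a formula for central extensions excludes $132$ (see \cite[Section~6]{IMS2}).

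Let us call a TAV group $G$ \textit{essential} if $Z(G)\subset G'$ and $G$ has a faithful irreducible complex representation. By Theorem \ref{thm:TAV}, being an essential TAV group is a purely group-theoretic property. Our main theorem removes every restriction on the order from Theorem \ref{thm:old}.

\begin{theorem}\label{thm:main}
For a finite group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is a smallest TAV group of some knot.
\item[(ii)] $G$ is a smallest TAV group of infinitely many hyperbolic knots.
\item[(iii)] $G$ is an essential TAV group.
\end{itemize}
\end{theorem}

A knot may have several smallest TAV groups \cite[Corollary~4.5]{IMS2}. The only constraint among essential TAV groups of the same order comes from P.~Hall's relation of isoclinism, which we recall in Subsection \ref{subsec:iso}.

\begin{theorem}\label{thm:family}
Let $G_1,\dots,G_s$ $(s\geq1)$ be essential TAV groups of order $n$. There are infinitely many hyperbolic knots whose smallest TAV groups are exactly the groups of order $n$ isoclinic to some $G_i$. Conversely, the collection of smallest TAV groups of any non-fibered knot has this form.
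\end{theorem}

These two theorems settle (A). For (B) we obtain:

\begin{theorem}\label{thm:image}
The set $\mathrm{Im}\,\ord|_{\mathcal N}$ consists of the orders of the essential TAV groups. Moreover, the following hold:
\begin{itemize}
\item[(i)] Outside a set of natural density zero, a positive integer is a TAV order if and only if it is even. In particular, $\mathrm{Im}\,\ord|_{\mathcal N}$ has density $1/2$.
\item[(ii)] The TAV orders up to $200$ are
\begin{align*}
&24,30,42,\mathbf{48},60,66,70,\mathbf{72},78,84,\mathbf{90},96,102,110,\\
&114,120,\mathbf{126},130,138,\mathbf{140},\mathbf{144},\mathbf{150},154,\mathbf{156},\\
&\mathbf{160},168,170,174,\mathbf{180},182,186,190,\mathbf{192},\mathbf{198}.
\end{align*}
\end{itemize}
\end{theorem}

The twelve values in boldface are those left undecided in \cite{IMS2}.

The same construction answers (C). Let $\Irr(G)$ be the set of isomorphism classes of irreducible complex representations of $G$. The \textit{vanishing set} of an epimorphism $f\colon G(K)\to G$ is
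$$
\Van(K,f)=\{\sigma\in\Irr(G)\mid \D_K^{\sigma\circ f}(t)=0\}.
$$
A subset of $\Irr(G)$ is \textit{saturated} if it is closed under Galois conjugation and under tensor products with one-dimensional representations. It is shown in \cite[Theorem~1.6]{IMS3} that each faithful irreducible representation of a TAV group lies in some vanishing set. To compute a TAV order, one must also prevent all other small quotients from vanishing. The next theorem provides this control.

\begin{theorem}\label{thm:van}
Let $G$ be a finite group with $G/G'$ cyclic. A nonempty subset $S\subset\Irr(G)$ equals $\Van(K,f)$ for some $K$ and $f$ if and only if $S$ is saturated and no $\sigma\in S$ maps $G'$ onto a $p$-group.

In that case, for every $n\in\N$ there are infinitely many such knots $K$ that are hyperbolic and have the following property: each irreducible complex representation $\varrho$ of $G(K)$ with image of order at most $n$ and with $\D_K^\varrho(t)=0$ is isomorphic to $(\sigma\circ f)\otimes\eta$ for some $\sigma\in S$ and some one-dimensional representation $\eta$.
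\end{theorem}

We first produce a knot with too much vanishing, and then remove the unwanted part by twisting along unknotted circles. The circles are chosen by means of a central idempotent, and the number of twists is divisible by $n!$, so that no new small quotient appears. The move itself is that of Fox's congruence of knots \cite{Fox}; see also \cite{Moskovich} for twisting along circles in the kernel of a finite quotient. The use of surgery to adjust the rational homology of a finite cover is due to Cooper and Long \cite{CL} and, with idempotents, to Bartel and Page \cite{BP}.

Finally, we consider $2$-bridge knots. By \cite[Theorem~1.7]{IMS2}, none of them lies in $\V(S_4)$, so their TAV orders exceed $24$. This is a special case of the following theorem.

\begin{theorem}\label{thm:bridge}
Let $G$ be a finite group such that $G'$ has a normal $p$-subgroup with cyclic quotient. Then $\V(G)$ contains no $2$-bridge knot.
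\end{theorem}

It follows that the TAV order of a non-fibered $2$-bridge knot is $60$, $120$, or at least $168$ (Corollary \ref{cor:bridge}).

The sections are arranged as follows. Section \ref{sec:pre} expresses vanishing in terms of cocycles and relates it to isoclinism. Section \ref{sec:van} contains the construction of knots and the proof of Theorem \ref{thm:van}. Theorems \ref{thm:main}, \ref{thm:family} and \ref{thm:image}(i) are proved in Section \ref{sec:small}, and Theorem \ref{thm:bridge} in Section \ref{sec:bridge}. Section \ref{sec:rem} records some remaining questions, and the appendix verifies Theorem \ref{thm:image}(ii).

\section{Preliminaries}\label{sec:pre}

\subsection{Twisted Alexander polynomials}

Let $K$ be an oriented knot with exterior $E_K$. Let $\phi\colon G(K)\to\Z$ be the abelianization and $m$ a meridian with $\phi(m)=1$. For a representation $\varrho\colon G(K)\to\GL(d,\F)$ over a field $\F$, the polynomial $\D_K^\varrho(t)$ is the order of the $\F[t^{\pm1}]$-module $H_1(E_K;\F[t^{\pm1}]^d)$, where $x\in G(K)$ acts on row vectors by $t^{\phi(x)}\varrho(x)$.

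Let $M_\varrho$ be the space $\F(t)^d$ of column vectors, with the left action of the same matrices, and put
$$
r_K(\varrho)=\dim_{\F(t)}H^1(G(K);M_\varrho).
$$
This cohomology group is dual to $H_1(E_K;\F(t)^d)$. Hence
$$
\D_K^\varrho(t)=0\iff r_K(\varrho)>0.
$$
A \textit{cocycle} is a map $u\colon G(K)\to M_\varrho$ with $u(xy)=u(x)+xu(y)$. Since $\det(t\varrho(m)-1)\neq0$, the element $m-1$ acts invertibly on $M_\varrho$. Thus the coboundaries form a space of dimension $d$, and each class has a representative with $u(m)=0$. We shall also use the standard fact that the cohomology of a group with coefficients in $M$ is zero if $z-1$ acts invertibly on $M$ for some central element $z$.

For an epimorphism $f\colon G(K)\to G$ onto a finite group, set
$$
P_f=\ker f\cap G(K)',\qquad \Gamma_f=\mathrm{Im}(f\times\phi)\cong G(K)/P_f.
$$
The subgroup $\Gamma_f\subset G\times\Z$ is generated by $G'\times\{0\}$ and $(f(m),1)$.

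\begin{lemma}\label{lem:P}
\begin{itemize}
\item[(i)] $\D_K^{\rho\circ f}(t)=0$ if and only if $H_1(P_f;\Q)$ has infinite dimension. In particular, this condition depends only on $P_f$.
\item[(ii)] Let $\sigma$ be a complex representation of $G$ and $u\colon G(K)\to M_{\sigma\circ f}$ a cocycle. Then $u|_{P_f}$ is a homomorphism, and $u(yxy^{-1})=yu(x)$ for $x\in P_f$ and $y\in G(K)$. Moreover, $u$ is a coboundary if and only if $u|_{P_f}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\Gamma_f$ has finite index in $G\times\Z$, Shapiro's lemma shows that $H_1(E_K;\Q[G\times\Z])$ is a sum of finitely many copies of $H_1(P_f;\Q)$. A finitely generated $\Q[t^{\pm1}]$-module has order zero exactly when its dimension over $\Q$ is infinite.

(ii) The group $P_f$ acts trivially on $M_{\sigma\circ f}$. This gives the first assertions and shows that coboundaries vanish on $P_f$. If $u|_{P_f}=0$, then $u$ descends to $\Gamma_f$. The central element $(e,|G|)\in\Gamma_f$ acts as the scalar $t^{|G|}$, so $H^1(\Gamma_f;M_{\sigma\circ f})=0$.
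\end{proof}

\subsection{Vanishing sets}

The regular representation is a direct sum of irreducible representations in which each of them appears. Therefore $\D_K^{\rho\circ f}(t)=0$ if and only if $\Van(K,f)\neq\emptyset$.

\begin{lemma}\label{lem:sat}
The set $\Van(K,f)$ is saturated. If $\sigma\in\Van(K,f)$, then $\sigma(G)$ is a TAV group of $K$, and $\sigma(G')$ is not a $p$-group.
\end{lemma}

\begin{proof}
Let $\gamma$ be an automorphism of $\C$ and $\eta$ a one-dimensional representation of $G$. With $\zeta=\eta(f(m))$, we have $\eta(f(x))=\zeta^{\phi(x)}$. Extend $\gamma$ to $\C(t)$ by $t\mapsto\zeta t$. This field automorphism carries the matrices defining $M_{\sigma\circ f}$ to those defining $M_{(\sigma^\gamma\otimes\eta)\circ f}$, so the two modules give the same value of $r_K$. This proves saturation.

If $\sigma\in\Van(K,f)$, the epimorphism $\sigma\circ f\colon G(K)\to\sigma(G)$ has nonempty vanishing set. The last assertion then follows from Theorem \ref{thm:TAV}.
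\end{proof}

In the same way, the automorphism $t\mapsto t^{-1}$ shows that $r_K$ does not depend on the orientation of $K$.

\subsection{Isoclinic groups}\label{subsec:iso}

Two groups $G$ and $H$ are \textit{isoclinic} \cite{Hall} if there are isomorphisms $\xi\colon G/Z(G)\to H/Z(H)$ and $\theta\colon G'\to H'$ such that $\theta([x_1,x_2])=[y_1,y_2]$ whenever $\xi(x_iZ(G))=y_iZ(H)$ for $i=1,2$. Abelianizing $\xi$ gives $G/G'Z(G)\cong H/H'Z(H)$. So if $G$ and $H$ are finite and isoclinic, and $Z(G)\subset G'$, then
\begin{equation}\label{eq:stem}
|H|\geq|H'|\,|H:H'Z(H)|=|G'|\,|G:G'|=|G|.
\end{equation}
When equality holds, we have $Z(H)\subset H'$ and $H/H'\cong G/G'$.

\begin{proposition}\label{pro:iso}
Let $G,H$ be finite groups and $f\colon G(K)\to G$ an epimorphism. There is an epimorphism $h\colon G(K)\to H$ with $P_h=P_f$ if and only if $H$ is isoclinic to $G$ and $H/H'$ is cyclic.
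\end{proposition}

\begin{proof}
An element $f(x)$ is central if and only if $[x,G(K)]\subset P_f$, and $G'\cong G(K)'/P_f$. Thus $G/Z(G)$, $G'$ and the commutator map are determined by $P_f$. Every quotient of $G(K)$ has cyclic abelianization, so the condition is necessary.

Conversely, let $(\xi,\theta)$ be an isoclinism and suppose that $H/H'$ is cyclic. Since $H_1(G(K))=\Z$ and $H_2(G(K))=0$, we have $H^2(G(K);Z(H))=0$. Hence the composite $G(K)\to G/Z(G)\to H/Z(H)$ lifts to a homomorphism $h\colon G(K)\to H$. For any $z\in Z(H)$, the map $x\mapsto h(x)z^{\phi(x)}$ is another lift. Now $h(m)$ generates $H/H'Z(H)$, and a generator of a quotient of a finite cyclic group lifts to a generator. We may therefore choose $h$ so that $h(m)$ generates $H/H'$.

The maps $h$ and $\theta\circ f$ agree on commutators, and hence on $G(K)'$. It follows that $P_h=P_f$ and that the image of $h$ contains $H'$. So $h$ is surjective.
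\end{proof}

Together with Lemma \ref{lem:P}(i), this gives the following extension of \cite[Corollary~5.3]{IMS2}, which treats certain cyclic central extensions.

\begin{corollary}\label{cor:iso}
If $G$ and $H$ are isoclinic finite groups with cyclic abelianizations, then $\V(G)=\V(H)$.
\end{corollary}

\section{Knots with a given vanishing set}\label{sec:van}

The construction has three steps. We make the vanishing set large enough, cut it down to the prescribed set, and then make the knot hyperbolic.

\subsection{Simultaneous vanishing}

For a single faithful representation, the next proposition is \cite[Theorem~1.6]{IMS3}. We give a proof of the form we need. Like the lifting criterion \cite[Theorem~4.2]{IMS1}, it detects vanishing by a homomorphism to a semidirect product. We use the theorem of Gonz\'alez-Acu\~na \cite{GA} and Johnson \cite{Johnson} that a finitely generated group which is the normal closure of one element is a quotient of a knot group.

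\begin{proposition}\label{pro:exist}
Let $G$ be a finite group with $G/G'$ cyclic, and let $S\subset\Irr(G)$. If no $\sigma\in S$ maps $G'$ onto a $p$-group, then $S\subset\Van(K,f)$ for some knot $K$ and some epimorphism $f\colon G(K)\to G$.
\end{proposition}

\begin{proof}
Put $N=G'$, and let $I$ be the augmentation ideal of $\Z[N]$. Let $\sigma\in S$ act on $V$. We first find a nonzero finitely generated $\Z[G]$-submodule $L_\sigma\subset V$ with $IL_\sigma=L_\sigma$.

For a prime $p$, let $N_p$ be the smallest normal subgroup of $N$ whose quotient is a $p$-group. It is normal in $G$ and acts nontrivially on $V$. By irreducibility it fixes no nonzero vector. So $\sum_{x\in N_p}x$ and $\sum_{x\in N}x$ act as zero on $V$.

Take $0\neq v\in V$, and consider the $\Z[G]$-modules $L_0=\Z[G]v$ and $L_j=I^jL_0$. As $N$ acts trivially on $L_j/L_{j+1}$, this quotient is annihilated by $|N|$. Hence $L_0/L_j$ is finite. Its $p$-primary part has a filtration with trivial action on the factors, so $N$ acts on it through a $p$-group. Then $N_p$ acts trivially on this part, which is therefore annihilated by $|N_p|$. We conclude that $|N|L_0\subset L_j$ for all $j$. Since $L_0/|N|L_0$ is finite, the sequence $L_j$ stabilizes at a nonzero module $L_\sigma$, as required.

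Choose $g\in G$ with normal closure $G$, and let $\Gamma\subset G\times\Z$ be generated by $N\times\{0\}$ and $(g,1)$. The normal closure of $(g,1)$ in $\Gamma$ projects onto $G$. Its commutator subgroup is thus $N\times\{0\}$, so it is all of $\Gamma$. Let $(x,j)\in\Gamma$ act on $L_\sigma[t^{\pm1}]$ by $t^j\sigma(x)$, and put $L=\bigoplus_{\sigma\in S}L_\sigma[t^{\pm1}]$. The group $L\rtimes\Gamma$ is finitely generated. It is the normal closure of $(g,1)$, because that closure contains $\Gamma$ and $IL=L$.

Consequently there are a knot $K$ and an epimorphism $G(K)\to L\rtimes\Gamma$. For a suitable orientation of $K$, it has the form $x\mapsto(u(x);f(x),\phi(x))$ with $f$ surjective. The $\sigma$-component of $u$ is a cocycle with values in $L_\sigma[t^{\pm1}]\subset M_{\sigma\circ f}$. It is nonzero on $P_f$, since $u(P_f)=L$. By Lemma \ref{lem:P}(ii), $\sigma\in\Van(K,f)$.
\end{proof}

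\subsection{Twisting along unknotted circles}

We call an epimorphism $F\colon G(K)\to Q$ onto a finite group \textit{$n$-universal} if every homomorphism from $G(K)$ to a group of order at most $n$ factors through $F$. As $G(K)$ is finitely generated, the quotient by the intersection of all normal subgroups of index at most $n$ is an example. The following proposition is the main step of the paper.

\begin{proposition}\label{pro:cut}
Let $F\colon G(K)\to Q$ be $n$-universal, and let $S\subset\Van(K,F)$ be saturated. Then there are a knot $K^*$ and an $n$-universal epimorphism $F^*\colon G(K^*)\to Q$ with $\Van(K^*,F^*)=S$.
\end{proposition}

We begin with the effect of a single twist. Let $z\in P_F$, and represent its conjugacy class by a simple closed curve $c$ in $E_K$. By changing crossings of $c$ with itself, we may assume that $c$ is unknotted in $S^3$. Then $1/k$-surgery on $c$ turns $K$ into a knot $K_k$ in $S^3$, with $K_0=K$.

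Let $E$ be the exterior of $K\cup c$, let $\Pi=\pi_1(E)$, and let $\mu,\lambda\in\Pi$ be a meridian and a preferred longitude of $c$. We base them so that $\lambda$ maps to $z$. Then
$$
G(K_k)=\Pi/\ncl{\mu\lambda^k}.
$$
The pull-back of $F\times\phi$ to $\Pi$ kills both $\mu$ and $\lambda$. It therefore induces epimorphisms $F_k\colon G(K_k)\to Q$ and $G(K_k)\to\Z$. The latter is the abelianization for a suitable orientation of $K_k$.

\begin{lemma}\label{lem:twist}
\begin{itemize}
\item[(i)] If $n!$ divides $k$, then $F_k$ is $n$-universal.
\item[(ii)] Let $\sigma\in\Irr(Q)$. If every cocycle $G(K)\to M_{\sigma\circ F}$ vanishes at $z$, then $r_{K_k}(\sigma\circ F_k)=r_K(\sigma\circ F)$ for all but finitely many $k$. Otherwise, $r_{K_k}(\sigma\circ F_k)<r_K(\sigma\circ F)$ for all but finitely many $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A homomorphism from $\Pi$ to a group of order at most $n$ kills $\lambda^k$. If it kills $\mu\lambda^k$, it also kills $\mu$. It then factors through $G(K)$, and hence through $Q$.

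(ii) Regard $M=M_{\sigma\circ F}$ as a $\Pi$-module, and put $W=H^1(\Pi;M)=H^1(E;M)$. Since $\mu$ and $\lambda$ act trivially on $M$, evaluation gives well-defined linear maps
$$
\alpha,\beta\colon W\to M,\qquad \alpha(u)=u(\mu),\quad\beta(u)=u(\lambda).
$$
A cocycle on $\Pi$ descends to $G(K_k)$ exactly when it vanishes at $\mu\lambda^k$. Thus
$$
H^1(G(K_k);M)=\ker(\alpha+k\beta).
$$
Choose $v_1,\dots,v_l\in W$ whose images under $\alpha$ form a basis of $\mathrm{Im}\,\alpha$. The minors of the vectors $(\alpha+k\beta)(v_i)$ are polynomials in $k$, so these vectors are independent for all but finitely many $k$. For such $k$ we have $\dim\ker(\alpha+k\beta)\leq\dim\ker\alpha$. If every cocycle on $G(K)$ vanishes at $z$, then $\ker\alpha\subset\ker\beta$, and equality follows.

Suppose now that there is $u_0\in\ker\alpha$ with $\beta(u_0)\neq0$. We claim that $\beta(u_0)\notin\mathrm{Im}\,\alpha$. We may assume that $\sigma$ is unitary. Extend complex conjugation to $\C(t)$ by $\bar t=t^{-1}$, and set $\langle a,b\rangle=\sum_i\bar a_ib_i$ for $a,b\in M$. This pairing is $\Pi$-invariant. Moreover $\langle a,a\rangle\neq0$ for $a\neq0$, as one sees by evaluating at a general point of the unit circle.

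For $u,v\in W$, the pairing gives a cup product $u\cup v\in H^2(E;\C(t))$ with constant coefficients. Its value on $[\partial E]$ is zero. The boundary torus around $K$ contributes nothing: $m$ is central in its fundamental group and $m-1$ acts invertibly, so its cohomology with coefficients in $M$ is zero. On the torus around $c$, the coefficients $M$ are constant. We obtain
$$
\langle\alpha(u),\beta(v)\rangle-\langle\beta(u),\alpha(v)\rangle=0 .
$$
Taking $u=u_0$ shows that $\beta(u_0)$ is orthogonal to $\mathrm{Im}\,\alpha$. It is not orthogonal to itself, and the claim follows.

By the claim, the $l+1$ vectors
$$
\beta(u_0),\ (\alpha+k\beta)(v_1),\ \dots,\ (\alpha+k\beta)(v_l)
$$
are independent for $k=0$, and hence for all but finitely many $k$. For $k\neq0$ they lie in the image of $\alpha+k\beta$, because $(\alpha+k\beta)(u_0)=k\beta(u_0)$. This gives the strict inequality.
\end{proof}

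\begin{proof}[Proof of Proposition \ref{pro:cut}]
The set $T=\Irr(Q)\setminus S$ is saturated. We argue by induction on $\sum_{\tau\in T}r_K(\tau\circ F)$. If the sum is zero, we take $K^*=K$. Otherwise, Lemma \ref{lem:P}(ii) provides $\tau_0\in T$, a cocycle $u_0\colon G(K)\to M_{\tau_0\circ F}$ and an element $x\in P_F$ with $u_0(x)\neq0$.

Let $\chi_\tau$ denote the character of $\tau$, and put
$$
\varepsilon=\sum_{y\in Q}a_yy,\qquad a_y=\sum_{\tau\in T}\chi_\tau(e)\chi_\tau(y^{-1}).
$$
This is $|Q|$ times the central idempotent belonging to $T$. It acts as $|Q|$ in each member of $T$ and as $0$ in each member of $S$. The numbers $a_y$ are Galois invariant algebraic integers, so they lie in $\Z$. Saturation also gives $a_y=\eta(y^{-1})a_y$ for every one-dimensional $\eta$. Hence $a_y=0$ unless $y\in Q'$.

For each $y\in Q'$ choose $\tilde y\in G(K)'$ with $F(\tilde y)=y$, and let
$$
z=\prod_{y\in Q'}\tilde y\,x^{a_y}\,\tilde y^{-1}\in P_F,
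$$
the product being taken in any order. Since $\phi(\tilde y)=0$, Lemma \ref{lem:P}(ii) gives $u(z)=\sigma(\varepsilon)u(x)$ for every $\sigma\in\Irr(Q)$ and every cocycle $u\colon G(K)\to M_{\sigma\circ F}$. Thus $u(z)=0$ whenever $\sigma\in S$, whereas $u_0(z)=|Q|u_0(x)\neq0$.

Apply Lemma \ref{lem:twist} to this $z$, with $k$ a large multiple of $n!$. The epimorphism $F_k$ is $n$-universal. In passing from $K$ to $K_k$, the dimensions $r$ are unchanged on $S$, do not increase on $T$, and drop at $\tau_0$. The induction hypothesis therefore applies to $(K_k,F_k)$.
\end{proof}

\subsection{Hyperbolic knots}

Here we use the periodic knots from the proof of \cite[Theorem~1.6]{IMS2}. We check that they retain the whole vanishing set.

\begin{proposition}\label{pro:hyp}
If $S$ is nonempty, infinitely many hyperbolic knots $K^*$ satisfy the conclusion of Proposition \ref{pro:cut}.
\end{proposition}

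\begin{proof}
By Proposition \ref{pro:cut} we may assume that $\Van(K,F)=S$. Then $K$ is non-fibered, so it is neither trivial nor a torus knot. After stabilizing, $K$ is the closure of a braid $b$ whose number $s$ of strands is an odd prime. This braid is not periodic, since $K$ is not a torus knot. It is not reducible, since it permutes a prime number of strands cyclically. Thus $b$ is pseudo-Anosov, and the union of $K$ and the braid axis is a hyperbolic link.

For a prime $k>s$, let $K^{(k)}$ be the closure of $b^k$, which is a knot. Its complement is a $k$-fold cover of the orbifold obtained from the link complement by $(k,0)$-filling along the axis. By Thurston's hyperbolic Dehn surgery theorem, these orbifolds are hyperbolic for large $k$, and their volumes converge to that of the link. So the knots $K^{(k)}$ are hyperbolic for large $k$, with volumes tending to infinity.

Let $b$ act on the free group $\Phi$ of rank $s$ by the Artin action. Then
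$$
G(K^{(k)})=\Phi/\ncl{x^{-1}b^k(x)\mid x\in\Phi},
$$
and the identity of $\Phi$ induces a meridian-preserving epimorphism $G(K^{(k)})\to G(K)$. Let $F^{(k)}$ be its composite with $F$. For $|H|\leq n$, the homomorphisms $G(K^{(k)})\to H$ are the fixed points of $b^k$ on $\mathrm{Hom}(\Phi,H)$. This set has at most $n^s$ elements. If the prime $k$ exceeds $n^s$, then $b^k$ and $b$ have the same fixed points on it, and $F^{(k)}$ is $n$-universal.

Let $\sigma\in\Irr(Q)$. The map $u\mapsto u\circ b$ is a linear automorphism $B$ of the finite-dimensional space of cocycles $\Phi\to M_{\sigma\circ F}$, and the cocycles of $G(K^{(k)})$ form the subspace $\ker(B^k-1)$. For all large primes $k$, no eigenvalue of $B$ is a primitive $k$-th root of unity. Then $1+B+\dots+B^{k-1}$ is invertible, and $\ker(B^k-1)=\ker(B-1)$. Hence $\Van(K^{(k)},F^{(k)})=S$ for all large primes $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
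The conditions are necessary by Lemma \ref{lem:sat}. Suppose that they hold; we may assume $n\geq|G|$. Take $(K_0,f_0)$ from Proposition \ref{pro:exist} and an $n$-universal epimorphism $F_0\colon G(K_0)\to Q$. Write $f_0=\pr\circ F_0$ with $\pr\colon Q\to G$. The set
$$
\tilde S=\{(\sigma\circ\pr)\otimes\eta\mid\sigma\in S,\ \eta\in\mathrm{Hom}(Q,\C^\times)\}
$$
is saturated, and it lies in $\Van(K_0,F_0)$ by Lemma \ref{lem:sat}. Proposition \ref{pro:hyp} gives infinitely many hyperbolic knots $K$ with an $n$-universal $F\colon G(K)\to Q$ such that $\Van(K,F)=\tilde S$. Put $f=\pr\circ F$.

Clearly $S\subset\Van(K,f)$. If $\tau\in\Van(K,f)$, then $\tau\circ\pr\cong(\sigma\circ\pr)\otimes\eta$ with $\sigma\in S$. Here $\eta$ must be trivial on $\ker\pr$, so $\tau\in S$ by saturation. The last assertion holds because every representation with image of order at most $n$ factors through $F$.
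\end{proof}

\section{Smallest TAV groups and their orders}\label{sec:small}

\subsection{Smallest TAV groups}

We first establish the necessary conditions.

\begin{proposition}\label{pro:nec}
Let $G$ be a smallest TAV group of a knot $K$. Then $G$ is essential, and every group of order $|G|$ isoclinic to $G$ is also a smallest TAV group of $K$.
\end{proposition}

\begin{proof}
Take an epimorphism $f\colon G(K)\to G$ and $\sigma\in\Van(K,f)$. By Lemma \ref{lem:sat}, $\sigma(G)$ is a TAV group of $K$. So $\sigma$ is faithful by minimality.

Suppose that $z\in Z(G)\setminus G'$. Then $z\in G'f(m)^j$ for some $j$ with $0<j<|G:G'|$, and $(z,j)$ is a central element of $\Gamma_f$. The cyclic group it generates meets $G'\times\{0\}$ trivially. Hence $H=\Gamma_f/\langle(z,j)\rangle$ has order $j|G'|<|G|$, and the natural epimorphism $h\colon G(K)\to H$ satisfies $P_h=P_f$. By Lemma \ref{lem:P}(i), $H$ is a TAV group of $K$, a contradiction. Thus $G$ is essential.

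A group of order $|G|$ isoclinic to $G$ has cyclic abelianization, by the case of equality in \eqref{eq:stem}. Corollary \ref{cor:iso} shows that it is a TAV group of $K$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:family}]
Proposition \ref{pro:nec} gives (i)$\Rightarrow$(iii) in Theorem \ref{thm:main} and the converse part of Theorem \ref{thm:family}. The implication (ii)$\Rightarrow$(i) is trivial, and (iii)$\Rightarrow$(ii) follows from the first part of Theorem \ref{thm:family} with $s=1$. It remains to prove that part.

Choose a faithful $\sigma_i\in\Irr(G_i)$ for each $i$. By Proposition \ref{pro:exist}, $\sigma_i$ lies in the vanishing set of some epimorphism $G(K_i)\to G_i$. The group of $K_0=K_1\#\cdots\#K_s$ maps onto each $G(K_i)$ preserving meridians, and an epimorphism induces an injection on $H^1$. So there are epimorphisms $f_i\colon G(K_0)\to G_i$ with $\sigma_i\in\Van(K_0,f_i)$.

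Let $F_0\colon G(K_0)\to Q$ be $n$-universal, and write $f_i=\pr_i\circ F_0$. Let $S\subset\Irr(Q)$ be the smallest saturated set containing all $\sigma_i\circ\pr_i$. By Lemma \ref{lem:sat} and Proposition \ref{pro:hyp}, infinitely many hyperbolic knots $K$ have an $n$-universal $F\colon G(K)\to Q$ with $\Van(K,F)=S$. Each $G_i$ is a TAV group of such a knot.

Now let $h\colon G(K)\to H$ be an epimorphism with $|H|\leq n$, and let $\tau\in\Van(K,h)$. Since $h$ factors through $F$, we have
$$
\tau\circ h\cong(\sigma_i^\gamma\circ\pr_i\circ F)\otimes\eta
$$
for some $i$, some Galois conjugate $\sigma_i^\gamma$ and some one-dimensional $\eta$. The representation $\sigma_i^\gamma$ is faithful, and $\eta$ is trivial on $G(K)'$. Hence $P_{\tau\circ h}=P_{\pr_i\circ F}$, and $\tau(H)$ is isoclinic to $G_i$ by Proposition \ref{pro:iso}. From \eqref{eq:stem} we get
$$
n\geq|H|\geq|\tau(H)|\geq|G_i|=n.
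$$
So $H\cong\tau(H)$ has order $n$ and is isoclinic to $G_i$. In particular $\ord(K)=n$. By Proposition \ref{pro:nec}, every group of order $n$ isoclinic to some $G_i$ does occur.
\end{proof}

\begin{corollary}\label{cor:V}
Let $G$ and $H$ be essential TAV groups.
\begin{itemize}
\item[(i)] $\V(G)=\V(H)$ if and only if $G$ and $H$ are isoclinic.
\item[(ii)] If $Z(G)$ is trivial, then $G$ is the only smallest TAV group of infinitely many hyperbolic knots.
\end{itemize}
\end{corollary}

\begin{proof}
(i) One direction is Corollary \ref{cor:iso}. For the other, assume $|H|\leq|G|$ and apply Theorem \ref{thm:family} to $G$ alone. The resulting knots lie in $\V(H)$, so $H$ is one of their smallest TAV groups.

(ii) A group isoclinic to $G$ has $G$ as its central quotient. If it has order $|G|$, it is isomorphic to $G$.
\end{proof}

\begin{example}
(i) The TAV group $(C_3\times C_{15})\rtimes C_2$, where $C_2$ acts by inversion, has trivial center. On the non-cyclic group $C_3\times C_{15}$, an irreducible representation involves only one character and its inverse, so it is not faithful. This group is therefore never a smallest TAV group.

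(ii) It is shown in \cite[Section~5]{IMS2} that a smallest TAV group must be a \textit{seed}, meaning that no nontrivial central cyclic subgroup meets $G'$ trivially. The condition $Z(G)\subset G'$ is strictly stronger. Indeed, the center of the TAV group $\mathrm U_2(\F_3)$ is $C_4$, and it meets the commutator subgroup $\SL_2(\F_3)$ in $C_2$. This seed is never a smallest TAV group.
\end{example}

\subsection{The density of TAV orders}

The first sentence of Theorem \ref{thm:image} follows from Theorem \ref{thm:main}. The next family of essential groups includes all TAV groups of order $pqr$.

\begin{lemma}\label{lem:meta}
Let $l$ have at least two distinct prime factors. Suppose that $a\in(\Z/l\Z)^\times$ has order $k$ and that $a-1$ is a unit. Then $G=C_l\rtimes C_k$, where a generator of $C_k$ acts by the $a$-th power, is an essential TAV group.
\end{lemma}

\begin{proof}
The hypotheses give $G'=C_l$ and $Z(G)=\{e\}$. Take $\sigma\in\Irr(G)$ whose restriction to $C_l$ contains a faithful character. Its kernel is a normal subgroup meeting $G'$ trivially. It is therefore central, and hence trivial.
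\end{proof}

For odd orders we use a theorem of Erd\H{o}s and P\'alfy \cite{EP}: every odd $n$ outside a set of density zero has a prime divisor $q$ such that a Sylow $q$-subgroup is a direct factor in every group of order $n$.

\begin{proof}[Proof of Theorem \ref{thm:image}(i)]
Let $n=2^jl$ with $j\geq1$ and $l$ odd. Suppose that $l$ is not a prime power and has a prime factor $q\equiv1\pmod{2^j}$. Choose $a$ to have order $2^j$ modulo the $q$-part of $l$, and to be $-1$ modulo the remaining part. Then $a$ has order $2^j$ modulo $q$ as well, so $a-1$ is a unit modulo $l$. By Lemma \ref{lem:meta}, $n$ is a TAV order.

For fixed $j$, the excluded integers $l$ have density zero. Indeed, prime powers have density zero, and the sum of the reciprocals of the primes $q\equiv1\pmod{2^j}$ diverges. The multiples of $2^J$ have density $2^{-J}$, which tends to zero as $J\to\infty$. So the even integers that are not TAV orders have density zero.

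Next, let $n$ and $q$ be as in the theorem of Erd\H{o}s and P\'alfy, and let $G$ be a TAV group of order $n$. Write $G=R\times H$ with $R$ a Sylow $q$-subgroup. Since $R/R'$ is cyclic, so is $R$. Then $R$ is central and not contained in $G'=H'$. Thus $G$ is not essential, and $n$ is not a TAV order.
\end{proof}

\section{TAV groups of $2$-bridge knots}\label{sec:bridge}

As in the treatment of $S_4$ in \cite{IMS2}, we reduce modulo $p$ (see also \cite[Theorem~1.1]{IMS4}) and examine leading terms in $t$. The additional point is that a twist region which would cancel the leading term can be deleted.

Let $K$ be a $2$-bridge knot, and $\Sigma$ a bridge sphere with its four points on $K$ removed. The group $\pi_1(\Sigma)=\langle m_1,\dots,m_4\mid m_1m_2m_3m_4\rangle$ is free on
$$
m=m_4,\qquad x=m_1m_2,\qquad y=m_2m_3.
$$
The Dehn twist along the curve $x$ conjugates $m_1,m_2$ by $x$ and fixes $m_3,m_4$. The twist along $y$ conjugates $m_2,m_3$ by $y$ and fixes $m_1,m_4$. Both fix $m$, and their $j$-th powers send the pair $(x,y)$ to
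\begin{equation}\label{eq:XY}
\begin{aligned}
X^j(x,y)&=(x,\ x^jymx^{-j}m^{-1}),\\
Y^j(x,y)&=(m^{-1}y^jmxy^{-j},\ y),
\end{aligned}
\end{equation}
respectively. The even continued fraction expansion gives a $4$-plat diagram of $K$ made of full twists (see \cite[Chapter~12]{BZH}). Accordingly,
\begin{equation}\label{eq:plat}
G(K)=\pi_1(\Sigma)/\ncl{y,\psi(x)}
\end{equation}
for some product $\psi$ of powers of the two twists. Thus $G(K)$ is generated by $x$ and the meridian $m$, and we may assume $\phi(m)=1$. Since $\psi$ acts trivially on $H_1(\Sigma)$, we have $x\in G(K)'$.

\begin{lemma}\label{lem:bridge}
Let $K$ be a $2$-bridge knot and $\varrho\colon G(K)\to\GL(d,\F)$ a representation over a field. If $\varrho(g)-1$ is zero or invertible for each $g\in G(K)'$, then $r_K(\varrho)=0$.
\end{lemma}

\begin{proof}
Suppose that $u$ is a nonzero cocycle with $u(m)=0$. Let $A$ be the image of the homomorphism
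$$
G(K)\to M_\varrho\rtimes\GL(d,\F(t)),\qquad g\mapsto\big(u(g),t^{\phi(g)}\varrho(g)\big).
$$
We regard $u$ as a cocycle on $A$, which acts on $M_\varrho$ through the second component. The elements of $A'$ act by matrices over $\F$. We keep the letter $m$ for the image of the meridian, and write $x_0\in A'$ for the image of the other generator. Then $u(x_0)\neq0$.

The formulas \eqref{eq:XY} define permutations $X,Y$ of $A'\times A'$. By \eqref{eq:plat}, some sequence of powers of $X$ and $Y$ carries $(x_0,e)$ to a pair whose first entry is $e$. Choose a shortest such sequence. Then powers of $X$ and $Y$ alternate, and no step fixes the pair to which it is applied. As $Y$ fixes $(x_0,e)$, the first step is a power of $X$.

For $g\in A'$ we have $u(g^j)=[j]_gu(g)$, where $[j]_g$ is the Laurent polynomial $(s^j-1)/(s-1)$ evaluated at the matrix of $g$. If that matrix is the identity, $[j]_g$ is the scalar $j$. Otherwise, $g-1$ is invertible and $[j]_g=(g^j-1)(g-1)^{-1}$. In both cases $[j]_g$ is zero or invertible. If it is zero, then $g^j=e$ in $A$. Therefore $[j]_x$ is invertible at each step $X^j$ applied to a pair $(x,y)$ in our sequence, and $[j]_y$ is invertible at each step $Y^j$.

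Write $X^j(x,y)=(x,y^*)$ and $Y^j(x,y)=(x^*,y)$. Applying $u$ to the identities $y^*mx^j=x^jym$ and $x^*y^j=m^{-1}y^jmx$, we find
\begin{align*}
u(y^*)&=(1-y^*m)[j]_x\,u(x)+x^j\,u(y),\\
u(x^*)&=(m^{-1}-x^*)[j]_y\,u(y)+m^{-1}y^jm\,u(x).
\end{align*}
Let the degree of a vector in $\F(t)^d$ be the largest degree in $t$ of its entries, with $\deg0=-\infty$. Invertible matrices over $\F$ preserve the degree, and $m$ raises it by one. The two formulas thus give the following at the steps of our sequence:
\begin{itemize}
\item If $u(x)\neq0$ and $\deg u(x)\geq\deg u(y)$, then $\deg u(y^*)=\deg u(x)+1$.
\item If $\deg u(y)>\deg u(x)$, then $\deg u(x^*)=\deg u(y)$.
\end{itemize}
The pair $(x_0,e)$ satisfies the first hypothesis, and the outcome of each kind of step satisfies the hypothesis for the other kind. Hence $u$ is nonzero on the first entry of every pair in the sequence. This is impossible, because the last pair has first entry $e$.
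\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
Let $K$ be a $2$-bridge knot and $f\colon G(K)\to G$ an epimorphism. The largest normal $p$-subgroup $R$ of $G'$ is normal in $G$, and $G'/R$ is cyclic.

Let $\sigma$ be an irreducible representation of $G$ over $\F_p$. The fixed space of $R$ is nonzero and $G$-invariant, so $R$ acts trivially and $\sigma(G')$ is cyclic. Every subgroup of $\sigma(G')$ is then normal in $\sigma(G)$. Hence the fixed space of each element of $\sigma(G')$ is zero or the whole space, and Lemma \ref{lem:bridge} gives $r_K(\sigma\circ f)=0$.

Using a composition series, we obtain $r_K(\rho\circ f)=0$ for the regular representation over $\F_p$. Over any field, the cocycles for $\rho\circ f$ form the kernel of the same matrix over $\Z[t^{\pm1}]$, and the coboundaries have dimension $|G|$. The rank of this matrix over $\Q(t)$ is at least its rank over $\F_p(t)$. So $r_K(\rho\circ f)=0$ over $\Q$ as well.
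\end{proof}

\begin{corollary}\label{cor:bridge}
If $K$ is a non-fibered $2$-bridge knot, then $\ord(K)\in\{60,120\}$ or $\ord(K)\geq168$.
\end{corollary}

\begin{proof}
The TAV groups of order less than $168$ are listed with their commutator subgroups in \cite[Tables 1 and 2]{IMS2}. The non-solvable ones have order $60$ or $120$. Theorem \ref{thm:bridge} applies to all the solvable ones except those numbered $(72,43)$, $(144,124)$, $(144,125)$ and $(144,126)$. These four map onto $C_3^2\rtimes C_2$, with $C_2$ acting by inversion. That group needs three generators, so it is not a quotient of $G(K)$.
\end{proof}

\section{Concluding remark}\label{sec:rem}

{\bf (I)} Theorem \ref{thm:image} decides whether $n$ is a TAV order by a finite computation with the groups of order $n$. It does not give a closed formula in terms of the prime factors of $n$. Such a formula does exist for square-free $n$. Every group of that order is $C_l\rtimes C_k$ with commutator subgroup $C_l$, and the kernel of the action of $C_k$ is central. The essential TAV groups among them are thus exactly those of Lemma \ref{lem:meta}. It follows that a square-free $n$ is a TAV order if and only if $n=kl$, where $l$ is composite and the numbers $\gcd(k,q-1)$, for the primes $q\mid l$, all exceed $1$ and have least common multiple $k$.

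{\bf (II)} Corollary \ref{cor:V} shows that $\V(G)$ determines an essential TAV group up to isoclinism among such groups. We do not know whether the hypothesis is needed.

\begin{question}
Are two TAV groups $G$ and $H$ with $\V(G)=\V(H)$ always isoclinic?
\end{question}

{\bf (III)} The least TAV order of a $2$-bridge knot is asked for in \cite[Section~3]{IMS2}. Since $\ord(7_4)=168$ by \cite[Theorem~1.5]{IMS2}, Corollary \ref{cor:bridge} leaves the possibilities $60$, $120$ and $168$. We have not decided among them. By Theorem \ref{thm:main}, what remains is the following.

\begin{question}
Which of $A_5$, $S_5$ and $\SL_2(\F_5)$, if any, are TAV groups of $2$-bridge knots?
\end{question}

\section*{Appendix}

Here we prove Theorem \ref{thm:image}(ii). By \cite[Tables 1 to 3]{IMS2}, the orders of TAV groups up to $200$ are the $34$ listed numbers and $132$. The only TAV group of order $132$ is the dicyclic group $\mathrm{Dic}_{33}$. It has center $C_2$ and commutator subgroup $C_{33}$, so it is not essential. It remains to give an essential TAV group of each listed order.

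Lemma \ref{lem:meta} with $a=-1$ covers the twenty orders congruent to $2$ modulo $4$. With $k=4$ and $l=15,35,39,45$, and with $a$ chosen as in the proof of Theorem \ref{thm:image}(i), it covers $60,140,156,180$. The other ten orders appear in Table \ref{tab}.

\begin{table}[ht]
\begin{tabular}{|c|l|c|c|c|}
\hline
$|G|$ & $G$ & $|G'|$ & $G/G'$ & $|Z(G)|$\\
\hline
24 & $G(2,2,3)\cong S_4$ & 12 & $C_2$ & 1\\
48 & $\GL_2(\F_3)$ & 24 & $C_2$ & 2\\
72 & $S_3\times A_4$ & 12 & $C_6$ & 1\\
84 & $(C_2^2\times C_7)\rtimes C_3$ & 28 & $C_3$ & 1\\
96 & $G(4,4,3)$ & 48 & $C_2$ & 1\\
120 & $S_5$ & 60 & $C_2$ & 1\\
144 & $S_3\times\SL_2(\F_3)$ & 24 & $C_6$ & 2\\
160 & $\F_{16}\rtimes D_5$ & 80 & $C_2$ & 1\\
168 & $\GL_3(\F_2)$ & 168 & $\{e\}$ & 1\\
192 & $G(2,2,4)$ & 96 & $C_2$ & 2\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Essential TAV groups of the remaining orders.}\label{tab}
\end{table}

In the table, $G(l,l,d)$ is the reflection group of $d\times d$ monomial matrices whose nonzero entries are $l$-th roots of unity with product $1$. For $d\geq3$, its commutator subgroup consists of its elements of determinant $1$. In order $84$, $C_3$ acts nontrivially on both factors. In order $160$, the dihedral group $D_5$ acts on the additive group $\F_{16}$ through multiplication by fifth roots of unity and the map $v\mapsto v^4$. Each nontrivial center in the table is generated by the matrix $-1$, which lies in $G'$.

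Faithful irreducible representations are obtained as follows.
\begin{itemize}
\item For orders $24$, $96$ and $192$, take the defining representation.
\item For orders $48$, $120$, $160$ and $168$, the group has a unique minimal normal subgroup. Any irreducible representation that is nontrivial on it is faithful.
\item For orders $72$ and $144$, take the outer tensor product of faithful irreducible representations of the two factors. It is faithful because $S_3$ has trivial center.
\item For order $84$, induce a character of $C_2^2\times C_7$ that is nontrivial on both factors.
\end{itemize}
This completes the proof of Theorem \ref{thm:image}.

\begin{thebibliography}{99}

\bibitem{BP} A. Bartel and A. Page, \textit{Group representations in the homology of $3$-manifolds}, Comment. Math. Helv. \textbf{94} (2019), 67--88.

\bibitem{BZH} G. Burde, H. Zieschang and M. Heusener, \textit{Knots}, 3rd ed., De Gruyter, Berlin, 2014.

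\bibitem{CL} D. Cooper and D. D. Long, \textit{Free actions of finite groups on rational homology $3$-spheres}, Topology Appl. \textbf{101} (2000), 143--148.

\bibitem{EP} P. Erd\H{o}s and P. P. P\'alfy, \textit{On the order of directly indecomposable groups} (Hungarian), Mat. Lapok \textbf{33} (1986), 289--298; English version, Discrete Math. \textbf{200} (1999), 165--179.

\bibitem{Fox} R. H. Fox, \textit{Congruence classes of knots}, Osaka Math. J. \textbf{10} (1958), 37--41.

\bibitem{FV} S. Friedl and S. Vidussi, \textit{A vanishing theorem for twisted Alexander polynomials with applications to symplectic $4$-manifolds}, J. Eur. Math. Soc. \textbf{15} (2013), 2027--2041.

\bibitem{GA} F. Gonz\'alez-Acu\~na, \textit{Homomorphs of knot groups}, Ann. of Math. (2) \textbf{102} (1975), 373--377.

\bibitem{Hall} P. Hall, \textit{The classification of prime-power groups}, J. Reine Angew. Math. \textbf{182} (1940), 130--141.

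\bibitem{IMS1} K. Ishikawa, T. Morifuji and M. Suzuki, \textit{Twisted Alexander vanishing order of knots}, arXiv:2310.10936.

\bibitem{IMS2} K. Ishikawa, T. Morifuji and M. Suzuki, \textit{Twisted Alexander vanishing order of knots II}, arXiv:2510.25574.

\bibitem{IMS3} K. Ishikawa, T. Morifuji and M. Suzuki, \textit{Twisted Alexander vanishing groups of knots}, arXiv:2605.13291.

\bibitem{IMS4} K. Ishikawa, T. Morifuji and M. Suzuki, \textit{Twisted Alexander polynomials of a knot for group extensions}, arXiv:2605.13288.

\bibitem{Johnson} D. Johnson, \textit{Homomorphs of knot groups}, Proc. Amer. Math. Soc. \textbf{78} (1980), 135--138.

\bibitem{Kutzko} P. Kutzko, \textit{On groups of finite weight}, Proc. Amer. Math. Soc. \textbf{55} (1976), 279--280.

\bibitem{Lin} X.-S. Lin, \textit{Representations of knot groups and twisted Alexander polynomials}, Acta Math. Sin. (Engl. Ser.) \textbf{17} (2001), 361--380.

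\bibitem{Moskovich} D. Moskovich, \textit{Surgery presentations for knots coloured by metabelian groups}, arXiv:1101.0532.

\bibitem{Wada} M. Wada, \textit{Twisted Alexander polynomial for finitely presentable groups}, Topology \textbf{33} (1994), 241--256.

\end{thebibliography}

\end{document}
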